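\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\bfq}{\boldsymbol{q}}
\newcommand{\bfr}{\boldsymbol{r}}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcB}{\mathcal B}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cyc}{cyc}

\title[Monomial positivity for the Jack super nabla operator]{Monomial positivity for the Jack super nabla operator in ranks two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali conjectured that two monomial expansions of the Jack super nabla operator, one on power sums and one on elementary functions, have coefficients in $\NN[\alpha]$. Each coefficient is indexed by three partitions. We prove both conjectures for families in which two of the partitions are arbitrary.

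When the remaining partition has at most two parts larger than one, we give cancellation-free formulas, in terms of orientable hypermaps and of alternating cycles in edge-colored graphs. We also prove the second conjecture for every product of three elementary functions. Finally, we show that no statistic which is additive over connected components can solve the first conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The super nabla operator and its positivity conjectures}
Let $J_\lambda=J^{(\alpha)}_\lambda$ be the Jack polynomial in its integral form, and let $\bfp,\bfq$ be two families of power-sum variables. Motivated by a construction for Macdonald polynomials \cite{BHIR}, Ben Dali \cite{BD} studied the \emph{Jack super nabla operator}
$$\nabla J_\lambda(\bfp)=J_\lambda(\bfp)J_\lambda(\bfq).$$
For $\pi\vdash n$, consider the expansions
$$\nabla p_\pi=\sum_{\mu,\nu}c^\pi_{\mu,\nu}\,p_\mu q_\nu=\sum_{\mu,\nu}d^\pi_{\mu,\nu}\,p_\mu m_\nu(\bfq),\qquad
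\nabla e_\pi=\sum_{\mu,\nu}f^\pi_{\mu,\nu}\,m_\mu(\bfp)m_\nu(\bfq).$$
The Matching-Jack conjecture of Goulden and Jackson \cite{GJ} predicts that $c^\pi_{\mu,\nu}\in\NN[b]$, where $b=\alpha-1$. The other two families are expected to be positive in $\alpha$ itself.

\begin{conj}[{\cite[Conjecture 2]{BD}}]\label{conj:d}
For all $\pi,\mu,\nu\vdash n$, we have $d^\pi_{\mu,\nu}\in\NN[\alpha]$.
\end{conj}

\begin{conj}[{\cite[Conjecture 3]{BD}}]\label{conj:f}
For all $\pi,\mu,\nu\vdash n$, we have $f^\pi_{\mu,\nu}\in\NN[\alpha]$.
\end{conj}

\subsection{Earlier work}
Both conjectures were tested in \cite{BD} for $n\le 9$. Since $f^{\lambda'}_{\lambda,\nu}=[m_\nu]J_\lambda$, the extremal case of Conjecture~\ref{conj:f} is the positivity theorem of Knop and Sahi \cite{KS}.

The coefficients $c^\pi_{\mu,\nu}$ are polynomials \cite{DF16} with integer coefficients \cite{BD23}. Chapuy and Do\l{}\k{e}ga \cite{CD} proved $b$-positivity when only the length of one partition is recorded. Thibon \cite{Th} and Mozgovoy \cite{Mo} have recently proposed refinements of the Goulden--Jackson conjectures and proved their integrality, and \cite{Th} contains further cases of $b$-positivity. Positivity in $b$ is weaker than positivity in $\alpha$, so these results do not give the conjectures above.

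\subsection{Partitions with two large parts}
For a permutation $\sigma$ of $[n]$, write $p_\sigma$ for the power sum indexed by its cycle type. For $A\subset[n]$, let $c_A(\sigma)$ be the number of cycles of $\sigma$ that meet $A$, and let $\mathfrak S_A$ be the group of permutations of $A$.

A \emph{colored graph} of type $(\mu,\nu;k,l,m)$ is a sequence $G=(G_1,\dots,G_{m+2})$ of partial matchings between $[\ell(\mu)]$ and $[\ell(\nu)]$, of sizes $k,l,1,\dots,1$. We require that the left vertex $i$ is covered $\mu_i$ times and the right vertex $j$ is covered $\nu_j$ times. Let $\cyc(G)$ be the number of cycles formed by $G_1$ and $G_2$, a common edge counting as a cycle. For $s\ge3$, let $a_s(G)$ be the number of $s'<s$ with $G_s\subset G_{s'}$.

\begin{thm}[First main result]\label{thm:two}
Let $k,l,m\ge0$ have sum $n$, and let $\kappa$ be the partition obtained by sorting $(k,l,1^m)$.

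\textup{(a)} If $\sigma$ has cycle type $\pi$, then
$$\sum_\mu d^\pi_{\mu,\kappa}\,p_\mu=m!\sum_{A,B}\ \sum_{\omega_A\in\mathfrak S_A,\ \omega_B\in\mathfrak S_B}
\alpha^{\,k+l-c_B(\omega_B\sigma)-c_A(\omega_A\omega_B\sigma)}\,p_{\omega_A\omega_B\sigma},$$
where $A,B$ run over disjoint subsets of $[n]$ of sizes $k,l$.

\textup{(b)} Summing over colored graphs of type $(\mu,\nu;k,l,m)$, we have
$$f^\kappa_{\mu,\nu}=\sum_G(1+\alpha)^{\cyc(G)}\prod_{s=3}^{m+2}\bigl(1+a_s(G)\,\alpha\bigr).$$

\textup{(c)} If $l=0$, then
$$f^\pi_{\mu,\kappa}=m!\sum_{(D,K)}\prod_i\prod_{t=0}^{K_i-1}(1+t\alpha).$$
Here $D$ is a $0$-$1$ matrix with row sums $\mu$ and column sums $\pi$, the set $K$ consists of $k$ ones of $D$ lying in distinct columns, and $K_i$ is the number of them in row $i$.
\end{thm}

The exponent in (a) is nonnegative, since $c_A\le k$ and $c_B\le l$. The pair $(\sigma,\omega_A\omega_B)$ is an orientable hypermap with colored faces. Thus (a) provides, for these colorings, the statistic asked for in \cite{BD}. It can be viewed as a block version of the Markov chain of Diaconis and Hanlon \cite{DH}.

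\subsection{Products of three elementary functions}

\begin{thm}[Second main result]\label{thm:three}
If $\ell(\pi)\le3$, then $f^\pi_{\mu,\nu}\in\NN[\alpha]$ for all $\mu$ and $\nu$.
\end{thm}

The proof gives a subtraction-free algorithm for these coefficients. As $f^\pi_{\mu,\nu}=f^\pi_{\nu,\mu}$, the two theorems have the following consequence.

\begin{cor}
Conjecture~\ref{conj:d} holds whenever $\nu_3\le1$. Conjecture~\ref{conj:f} holds whenever $\pi_3\le1$, or $\ell(\pi)\le3$, or one of $\mu,\nu$ is a hook.
\end{cor}

Both proofs express $\nabla$ as a scalar product between functions of a small Hermitian matrix whose off-diagonal entries have a variable real dimension. In dimensions $1,2,4,8$, this is the Fischer product of a Jordan algebra \cite{FK}. Letting the dimension vary is in the spirit of Edelman's heuristic ``ghost'' matrices \cite{Ed}. We construct the scalar products directly and identify them by triangularity and Capelli-type identities.

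\subsection{Connection to the Matching-Jack conjecture and open problems}
We do not prove the Matching-Jack conjecture, nor Conjectures~\ref{conj:d} and~\ref{conj:f} in full. There is an obstruction to a direct extension of Theorem~\ref{thm:two}(a). Its statistic is additive over the connected components of the hypermap. We show in Proposition~\ref{prop:obstruction} that no such statistic works for all colorings.

\subsection{Outline of the paper}
Section~\ref{sec:prel} gives a criterion for recognizing specializations of $\nabla$. Sections~\ref{sec:two} and~\ref{sec:three} construct the scalar products in ranks two and three. The main results are proved in Section~\ref{sec:proofs}, and the obstruction in Section~\ref{sec:MJ}.

\section{Preliminaries}\label{sec:prel}

\subsection{Jack polynomials}
We use the following facts from \cite[Chapter VI]{Mac}. The algebra $\mcS$ of symmetric functions carries the scalar product $\langle p_\lambda,p_\mu\rangle_\alpha=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$. Put
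$$E(t)=\sum_{r\ge0}(-t)^re_r=\exp\Bigl(-\sum_{r\ge1}\frac{p_rt^r}{r}\Bigr),\qquad E(t)^{-1/\alpha}=\sum_{r\ge0}g_rt^r.$$
The bases $(g_\mu)$ and $(m_\mu)$ are dual.

Let $P_\lambda$ be the monic Jack polynomial. In terms of the arm $a$ and leg $l$ of a cell, set
$$c_\lambda(\alpha)=\prod_{s\in\lambda}(\alpha a+l+1),\qquad c'_\lambda(\alpha)=\prod_{s\in\lambda}(\alpha a+l+\alpha).$$
Then $J_\lambda=c_\lambda P_\lambda$ and $j_\lambda:=\langle J_\lambda,J_\lambda\rangle_\alpha=c_\lambda c'_\lambda$. We also have
\begin{equation}\label{eq:p1n}
p_1^n=n!\,\alpha^n\sum_{\lambda\vdash n}J_\lambda/j_\lambda,
\end{equation}
and, for the dominance order,
\begin{equation}\label{eq:triang}
J_\lambda\in\operatorname{Span}\{g_\mu:\mu\ge\lambda\}\cap\operatorname{Span}\{e_\pi:\pi'\le\lambda\}.
\end{equation}
The coefficients $d^\pi_{\mu,\nu}$ and $f^\pi_{\mu,\nu}$ are rational functions of $\alpha$. It therefore suffices to prove a polynomial formula for them at infinitely many values of $\alpha$.

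\subsection{Specializations of the super nabla operator}
For a specialization $\rho$ of $\mcS$, define $M_\rho J_\lambda=J_\lambda(\rho)J_\lambda$. This is $\nabla$ with $\bfq$ specialized to $\rho$. The next lemma is a variant of the usual characterization of Jack polynomials by two triangularities.

\begin{lem}\label{lem:recognition}
Let $\mcB$ be a symmetric bilinear form on the degree $n$ part of $\mcS$, such that $\mcB(F,p_1^n)=n!\,\alpha^nF(\rho)$ for all $F$. Assume one of the following:
\begin{enumerate}
\item $\mcB(J_\lambda,J_\kappa)=0$ for $\lambda\ne\kappa$;
\item $\mcB(g_\mu,e_\pi)=0$ unless $\mu\le\pi'$.
\end{enumerate}
Then $\mcB(F,G)=\langle M_\rho F,G\rangle_\alpha$.
\end{lem}

\begin{proof}
Under (2), Eq.~\eqref{eq:triang} shows that $\mcB(J_\lambda,J_\kappa)\ne0$ forces $\lambda\le\kappa$. By symmetry it also forces $\kappa\le\lambda$, so (1) holds. Under (1), Eq.~\eqref{eq:p1n} gives $\mcB(J_\lambda,J_\lambda)=j_\lambda J_\lambda(\rho)$.
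\end{proof}

\subsection{Duality}
\begin{lem}\label{lem:duality}
Let $M^{(1/\alpha)}_y$ be the operator above, for the parameter $1/\alpha$ and the evaluation at variables $y=(y_1,y_2,\dots)$. Then
$$f^\pi_{\mu,\nu}(\alpha)=\alpha^n\,[y^\pi]\,\bigl\langle M_y^{(1/\alpha)}e_\mu,e_\nu\bigr\rangle_{1/\alpha}.$$
\end{lem}

\begin{proof}
The dual Cauchy identity reads
$$\sum_\mu m_\mu(x)e_\mu(y)=\sum_\lambda P^{(\alpha)}_\lambda(x)P^{(1/\alpha)}_{\lambda'}(y)=\sum_\pi e_\pi(x)m_\pi(y).$$
Multiply both sides of the claim by $m_\mu(x)m_\nu(x')m_\pi(y)$ and sum. Each side takes the form
$$\sum_{\lambda\vdash n}\gamma_\lambda\,P^{(\alpha)}_\lambda(x)P^{(\alpha)}_\lambda(x')P^{(1/\alpha)}_{\lambda'}(y).$$
On the left $\gamma_\lambda=c_\lambda(\alpha)$, and on the right $\gamma_\lambda=\alpha^nc'_{\lambda'}(1/\alpha)$. These are equal.
\end{proof}

\section{A scalar product in rank two}\label{sec:two}

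In this section $\theta=1/\alpha$ is a positive integer. Let $Z=(u,v,\xi,\eta)$, where $u,v$ are scalars and $\xi,\eta$ are vectors with $\theta$ coordinates. Define
$$\chi_y(Z)=(1-y_1u)(1-y_2v)-y_1y_2\,\xi\cdot\eta,$$
and write $\chi$ for its value at $y_1=y_2=1$.

For each $r\ge1$, take a copy $(u_r,v_r,\xi_r,\eta_r)$ of these variables, of degree $r$, and put $Z(t)=\sum_{r\ge1}(u_r,v_r,\xi_r,\eta_r)\,t^r$. Let $\mathcal A$ be the polynomial ring over $\mcS$ in all these variables. We extend the scalar product to $\mathcal A$ so that the adjoint of each new variable $X$ is $\alpha\,\partial/\partial X$.

Define a graded algebra morphism $\Gamma_y:\mcS\to\mathcal A[y_1,y_2]$ by
$$\Gamma_yE(t)=\chi_y(Z(t))\,E(t),$$
and write $\Gamma$ for its value at $y_1=y_2=1$.

Finally, let $\rho_y$ be the specialization $p_r\mapsto y_1^r+y_2^r+\delta_{r,1}$. For $F$ of degree $n$ and $\kappa$ as in Theorem~\ref{thm:two}, we have
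\begin{equation}\label{eq:extract}
[m_\kappa]F=m!\,[y_1^ky_2^l]\,F(\rho_y).
\end{equation}

\begin{prop}\label{prop:two}
For all $F,G\in\mcS$, we have $\langle M_{\rho_y}F,G\rangle_\alpha=\langle\Gamma_yF,\Gamma G\rangle_\alpha$.
\end{prop}

\begin{proof}
Let $\mcB(F,G)$ be the right-hand side. We obtain $\Gamma_yF$ from $\Gamma F$ by multiplying $u_r,\xi_r$ by $y_1$ and $v_r,\eta_r$ by $y_2$. This scaling is self-adjoint, so $\mcB$ is symmetric.

Next, $\Gamma p_1=p_1+u_1+v_1$. In degree $n$, pairing with $(\Gamma p_1)^n$ is $n!\,\alpha^n$ times the evaluation that sends $p_1,u_1,v_1$ to $1$ and the other variables to $0$. This evaluation sends $\Gamma_yE(t)$ to $(1-y_1t)(1-y_2t)e^{-t}$. Hence $\mcB(F,p_1^n)=n!\,\alpha^nF(\rho_y)$.

It remains to check condition (2) of Lemma~\ref{lem:recognition}. Take independent copies $Z_i,Z'_j$ of $Z$, and set
$$W_{ij}=\frac{\partial}{\partial Z_i}\cdot\frac{\partial}{\partial Z'_j}.$$
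For power series $\phi$ and $\psi$, Wick's formula gives
\begin{multline}\label{eq:wick}
\Bigl\langle\prod_i\phi(Z(x_i)),\prod_j\psi(Z(x'_j))\Bigr\rangle_\alpha\\
=\exp\Bigl(\sum_{i,j}\frac{\alpha x_ix'_j}{1-x_ix'_j}W_{ij}\Bigr)\prod_i\phi(Z_i)\prod_j\psi(Z'_j)\Big|_{0}.
\end{multline}
We use it with $\phi=\chi_y^{-\theta}$ and $\psi=\chi$. Let $\square=\partial_u\partial_v-\partial_\xi\cdot\partial_\eta$. Direct differentiation gives
\begin{equation}\label{eq:box}
\square\,\chi_y^{\,s}=y_1y_2\,s(s+\theta)\,\chi_y^{\,s-1}.
\end{equation}
Since $\chi$ is quadratic, it follows that $W_{ij}^2\,\phi(Z_i)\chi(Z'_j)=2\,(\square\phi)(Z_i)=0$.

The operators $W_{ij}$ commute, so the exponential in Eq.~\eqref{eq:wick} may be truncated at first order in each of them. The pairing of $\prod_iE(x_i)^{-\theta}$ with $\prod_jE(x'_j)$ is $\prod_{i,j}(1-x_ix'_j)$, which cancels the denominators. We obtain
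\begin{multline}\label{eq:exclusion}
\mcB\Bigl(\prod_iE(x_i)^{-\theta},\prod_jE(x'_j)\Bigr)\\
=\prod_{i,j}\bigl(1-x_ix'_j+\alpha x_ix'_jW_{ij}\bigr)\prod_i\chi_y(Z_i)^{-\theta}\prod_j\chi(Z'_j)\Big|_0.
\end{multline}
Thus $\mcB(g_\mu,e_\pi)$ vanishes unless there is a $0$-$1$ matrix with row sums $\mu$ and column sums $\pi$. Such a matrix forces $\mu\le\pi'$.
\end{proof}

\section{Differential operators in rank three}\label{sec:three}

In this section $\alpha>1/2$ is real, and Jack polynomials are taken at the parameter $1/\alpha$. The letters $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$.

\subsection{The scalar product}
Let $R=\RR[z_1,z_2,z_3,r_1,r_2,r_3,w]$. It is multigraded by the substitution
$$Y:\quad z_i\mapsto y_iz_i,\qquad r_i\mapsto y_jy_kr_i,\qquad w\mapsto y_1y_2y_3w.$$
For a Hermitian matrix $X$, one should think of $z_i=X_{ii}$, $r_i=|X_{jk}|^2$ and $w=2\operatorname{Re}(X_{12}X_{23}X_{31})$. The \emph{minors} are the seven elements
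$$z_i,\qquad d_i=z_jz_k-r_i,\qquad d=z_1z_2z_3-\sum_iz_ir_i+w.$$
We write $\partial_i=\partial/\partial z_i$, and define
$$\Delta_i=r_i\partial_{r_i}^2+\alpha\,\partial_{r_i}+w\,\partial_w\partial_{r_i}+r_jr_k\,\partial_w^2,\qquad N_i=2r_i\partial_{r_i}+w\partial_w,$$
$$L=\frac12\sum_i\partial_i^2+\sum_i\Delta_i.$$

Introduce the coordinates $r_i=s_i^2$ and $w=2s_1s_2s_3t$. The chain rule gives $N_i=s_i\partial_{s_i}$ and
$$4\Delta_i=\partial_{s_i}^2+\frac{2\alpha-1}{s_i}\partial_{s_i}+\frac1{s_i^2}\Bigl((1-t^2)\partial_t^2-(2\alpha-1)t\,\partial_t\Bigr).$$
In particular the $\Delta_i$ commute, and $[N_i,L]=-2\Delta_i$.

Let $\mathbb E$ be the expectation for the probability density proportional to
$$(1-t^2)^{\alpha-3/2}\prod_is_i^{2\alpha-1}e^{-s_i^2-z_i^2/2},\qquad z_i\in\RR,\quad s_i>0,\quad |t|<1.$$
Integration by parts shows that $N_i-2\Delta_i$ and $z_i\partial_i-\partial_i^2$ are symmetric on $R$ for the form $\mathbb E[FG]$. We set
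$$(F,G)=\mathbb E\bigl[(e^{-L}F)(e^{-L}G)\bigr].$$

\begin{lem}\label{lem:adjoint}
Distinct multidegrees are orthogonal. If $F$ has total degree $m$, then the adjoint of multiplication by $F$ is $F^*=\ad_L^m(F)/m!$. In particular,
$$z_i^*=\partial_i,\qquad d_i^*=D_i:=\partial_j\partial_k-\Delta_i.$$
\end{lem}

\begin{proof}
We have $e^{-L}N_ie^{L}=N_i-2\Delta_i$ and $e^{-L}z_i\partial_ie^{L}=z_i\partial_i-\partial_i^2$. So $N_i$ and $z_i\partial_i$ are self-adjoint for $(\cdot,\cdot)$. The degree in $y_i$ is the eigenvalue of $z_i\partial_i+(N_j+N_k)/2$, which proves the first claim.

By definition of the form, the operator
$$e^LFe^{-L}=\sum_{h\ge0}\ad_L^h(F)/h!$$
is self-adjoint. Its term of index $h$ has degree $m-2h$. The terms of degrees $m$ and $-m$ are therefore adjoint to each other.

Finally, $[L,z_i]=\partial_i$, $[L,r_i]=N_i+\alpha$ and $[L,N_i]=2\Delta_i$. Thus $z_i^*=\partial_i$ and $r_i^*=\Delta_i$.
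\end{proof}

\subsection{Action on the minors}
Put $\{F,G\}_i=D_i(FG)-FD_iG-GD_iF$. This is a derivation in each argument. Since $D_i$ has order two, its action on a polynomial in the minors is determined by its values on the minors and by their brackets.

\begin{lem}\label{lem:cone}
The operators $\partial_i$ and $D_i$ send each product of minors to a combination of products of minors with coefficients in $\NN[\alpha]$.
\end{lem}

\begin{proof}
The nonzero derivatives of minors are $\partial_iz_i=1$, $\partial_id_j=z_k$ and $\partial_id=d_i$. The nonzero values of $D_i$ on minors are
$$D_id_i=1+\alpha,\qquad D_id=(1+\alpha)z_i.$$
The bracket is
\begin{multline*}
\{F,G\}_i=\partial_jF\,\partial_kG+\partial_kF\,\partial_jG\\
-2r_iF_{r_i}G_{r_i}-w(F_{r_i}G_w+F_wG_{r_i})-2r_jr_kF_wG_w.
\end{multline*}
For two minors, the second line vanishes unless both belong to $\{d_i,d\}$. In these remaining cases, expansion gives
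$$\{d_i,d_i\}_i=2d_i,\qquad\{d_i,d\}_i=d+z_id_i,\qquad\{d,d\}_i=2z_id.$$
All these expressions have coefficients in $\NN[\alpha]$, and the Leibniz rule concludes.
\end{proof}

\subsection{Symmetric polynomials}
We identify the symmetric polynomials in $x_1,x_2,x_3$ with a subalgebra $I$ of $R$, by sending $e_1,e_2,e_3$ to
$$\se_1=z_1+z_2+z_3,\qquad\se_2=d_1+d_2+d_3,\qquad\se_3=d.$$
The inverse map sets $r_i=w=0$ and $z_i=x_i$. We put $\se_h=0$ for $h>3$.

We need two known facts about the Dunkl operators $T=(T_1,T_2,T_3)$ of multiplicity $\alpha$. On symmetric polynomials, $\frac12\sum T_i^2$ acts as $L_0=\frac12(\sum\partial_{x_i})^2-\mathcal D$, where
$$\mathcal D=\sum_{j<k}\Bigl(\partial_{x_j}\partial_{x_k}-\alpha\frac{\partial_{x_j}-\partial_{x_k}}{x_j-x_k}\Bigr).$$
First, if $F$ is symmetric of degree $m$, then $F(T)$ acts on symmetric polynomials as $\ad_{L_0}^m(F)/m!$ \cite{He}. Second, the polynomials $P_\lambda=P^{(1/\alpha)}_\lambda$ with $\ell(\lambda)\le3$ are orthogonal for the pairing $(F(T)G)(0)$, with squared norms
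\begin{equation}\label{eq:norm}
\prod_{s\in\lambda}\frac{(a+1+\alpha l)\,(a'+\alpha(3-l'))}{a+\alpha(l+1)}.
\end{equation}
Here $a'$ and $l'$ are the coarm and coleg; see \cite{BF}.

\begin{lem}\label{lem:cayley}
The operator $D=d^*$ preserves $I$, and
$$D(dP_\lambda)=\prod_{i=1}^3\bigl(\lambda_i+1+(3-i)\alpha\bigr)\,P_\lambda.$$
In particular, $Dd^h=h(h+\alpha)(h+2\alpha)\,d^{h-1}$.
\end{lem}

\begin{proof}
We have $L=\frac12(\sum\partial_i)^2-\sum D_i$. The derivation $\sum\partial_i$ sends $\se_1,\se_2,\se_3$ to $3,2\se_1,\se_2$, so it acts on $I$ as $\sum\partial_{x_i}$.

The operator $\sum D_i$ sends these generators to $0$, $3(1+\alpha)$ and $(1+\alpha)\se_1$, as does $\mathcal D$. Write $\{\cdot,\cdot\}=\sum_i\{\cdot,\cdot\}_i$. The formulas in the proof of Lemma~\ref{lem:cone} give $\{\se_1,G\}=2\sum\partial_iG$ and
$$\{\se_2,\se_2\}=2\se_1^2+2\se_2,\qquad\{\se_2,\se_3\}=\se_1\se_2+3\se_3,\qquad\{\se_3,\se_3\}=2\se_1\se_3.$$
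These brackets lie in $I$. Setting $r_i=w=0$ shows that they equal the brackets of $\mathcal D$. Hence $L$ acts on $I$ as $L_0$.

By Lemma~\ref{lem:adjoint}, for $F\in I$ the operator $F^*$ acts on $I$ as $F(T)$. So $D$ preserves $I$, and $(F,G)=(F(T)G)(0)$ on $I$. As $dP_\lambda=P_{\lambda+(1,1,1)}$, adjunction shows that $D(dP_\lambda)$ is $P_\lambda$ times a ratio of two norms. This ratio is computed from Eq.~\eqref{eq:norm}.
\end{proof}

\begin{prop}\label{prop:three}
If $\ell(\pi)\le3$, then $f^\pi_{\mu,\nu}=[y^\pi]\,(Y\se_\mu,\se_\nu)$.
\end{prop}

\begin{proof}
For symmetric functions $F,G$ of degree $n$, mapped to $I$ by $e_h\mapsto\se_h$, put $\mcB(F,G)=\alpha^{-n}(YF,G)$. This form is symmetric by Lemma~\ref{lem:adjoint}. Since $\se_1^*=\sum\partial_i$, we have
$$\mcB(F,p_1^n)=n!\,\alpha^{-n}F(y_1,y_2,y_3).$$

For $h\ge1$, the operator $F\mapsto D^h(d^hF)$ is self-adjoint on $R$. It preserves the multidegree, so it commutes with $Y$. By Lemma~\ref{lem:cayley}, its eigenvalue on $P_\lambda$, and hence on $YP_\lambda$, is
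$$\prod_{t=1}^h\prod_{i=1}^3\bigl(\lambda_i+t+(3-i)\alpha\bigr).$$
As $h$ varies, these numbers determine the cubic polynomial in $t$, and therefore $\lambda$. Thus $\mcB(P_\lambda,P_\kappa)=0$ for $\lambda\ne\kappa$. This includes partitions with more than three parts, whose Jack polynomials map to zero.

We conclude by Lemma~\ref{lem:recognition} at the parameter $1/\alpha$, and by Lemma~\ref{lem:duality}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:two}(a)}
Let $\theta=1/\alpha$ be a positive integer. We first expand $\Gamma_yp_\pi$.

Fix disjoint sets $A,B\subset[n]$. A cycle of $\sigma$ is \emph{passive} if it avoids $A\cup B$. The other cycles are cut into \emph{arcs} $(i,\sigma i,\dots,\sigma^{r-1}i)$, where $i$ and $\sigma^ri$ are consecutive points of $A\cup B$. We give such an arc the variable $u_r$, $\xi_r$, $\eta_r$ or $v_r$, according to whether $(i,\sigma^ri)$ lies in $A\times A$, $A\times B$, $B\times A$ or $B\times B$. A passive cycle of length $r$ gets the variable $p_r$.

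By definition, $\Gamma_yp_r=p_r-r[t^r]\log\chi_y(Z(t))$. Moreover,
$$-\log\chi=-\log(1-u)-\log\Bigl(1-v-\frac{\eta\cdot\xi}{1-u}\Bigr).$$
This is the generating series of cyclic sequences of arcs, and the factor $r$ chooses the position of the origin. Hence $\Gamma_yp_\pi$ is the sum, over $(A,B)$, of $y_1^{|A|}y_2^{|B|}$ times the product of the variables. In this product, each vector $\eta$ is contracted with the next $\xi$ along its cycle.

Exchanging the roles of $u$ and $v$ gives a second expansion, in which each $\xi$ is contracted with the next $\eta$. We use the first expansion for $\Gamma_yp_\pi$. We use the second one for $\Gamma p_\mu$, with a fixed permutation $\sigma'$ of type $\mu$.

The scalar product of two terms is a sum over bijections between arcs carrying the same variable, and over isomorphisms between the passive parts of $\sigma'$ and $\sigma$. These data form a bijection of $[n]$. It transports $\sigma'$ to a permutation $\tau$ with the same arcs, variables and passive cycles as $\sigma$. Equivalently,
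$$\tau=\omega_A\omega_B\sigma,\qquad\omega_A\in\mathfrak S_A,\quad\omega_B\in\mathfrak S_B.$$
For fixed $(A,B)$, each such $\tau$ of type $\mu$ arises from $z_\mu$ bijections. Each arc and each passive cycle contributes $\alpha$. Each closed loop of vector contractions contributes $\theta$.

To count loops, consider $\omega_B\sigma$. It agrees with $\sigma$ at the end of an arc leading into $A$, and with $\tau$ at the end of an arc leading into $B$. So it passes from an $\eta$ to the next $\xi$ along $\sigma$, and from a $\xi$ to the next $\eta$ along $\tau$. The loops are therefore the cycles of $\omega_B\sigma$ that meet both $A$ and $B$.

Let $x$ be the number of loops and $x_0$ the number of passive cycles. The cycles that meet $B$ but not $A$ are the same for $\tau$ and $\omega_B\sigma$. Thus
$$\ell(\mu)=x_0+c_A(\tau)+c_B(\omega_B\sigma)-x.$$
After division by $\langle p_\mu,p_\mu\rangle_\alpha=z_\mu\alpha^{\ell(\mu)}$, the weight of $\tau$ is
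$$\alpha^{|A|+|B|+x_0-x-\ell(\mu)}=\alpha^{|A|+|B|-c_B(\omega_B\sigma)-c_A(\tau)}.$$
Proposition~\ref{prop:two} and Eq.~\eqref{eq:extract} finish the proof.\qed

\subsection{Proof of Theorem \ref{thm:two}(b)}
Now let $\alpha$ be a positive integer. We apply Section~\ref{sec:two} at the parameter $1/\alpha$, so that $\xi$ and $\eta$ have $\alpha$ coordinates.

By Lemma~\ref{lem:duality}, Proposition~\ref{prop:two} and Eqs.~\eqref{eq:extract} and~\eqref{eq:wick}, the number $f^\kappa_{\mu,\nu}$ is $m!$ times the coefficient of $y_1^ky_2^lx^\mu(x')^\nu$ in
$$\prod_{i,j}(1-\alpha x_ix'_j)^{-1/\alpha}\,
\exp\Bigl(\sum_{i,j}\frac{x_ix'_j}{1-\alpha x_ix'_j}W_{ij}\Bigr)\prod_i\chi_y(Z_i)\prod_j\chi(Z'_j)\Big|_0.$$
Here the factor $\alpha^n$ has been absorbed by the substitution $x_i\mapsto\alpha x_i$.

Expand the exponential, and represent each $W_{ij}$ by an edge $ij$. Since $\chi_y$ and $\chi$ are quadratic, the components of the resulting multigraph are paths and cycles. There are three cases.
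\begin{itemize}
\item At the end of a path, the gradient at $0$ has only the components $u$ and $v$. The Hessians at the inner vertices exchange these two components, and the signs at the two ends cancel. The path contributes the sum of its two alternating colorings, with weight $y_c$ for each edge of color $c$.
\item A double edge contributes $\square\chi_y=(1+\alpha)y_1y_2$, by Eq.~\eqref{eq:box}. It has one coloring.
\item A cycle of length $2r\ge4$ contributes the trace of a product of Hessians, namely $(2+2\alpha)(y_1y_2)^r$. It has two colorings.
\end{itemize}
So each pair of matchings $(G_1,G_2)$ has weight $(1+\alpha)^{\cyc(G)}y_1^{|G_1|}y_2^{|G_2|}$.

If the edge $ij$ belongs to $h$ of these two matchings, it contributes
$$(x_ix'_j)^h(1-\alpha x_ix'_j)^{-1/\alpha-h}=\sum_{r\ge0}\frac{(x_ix'_j)^{h+r}}{r!}\prod_{t=h}^{h+r-1}(1+t\alpha).$$
This adds $r$ further copies of the edge, and there are $m$ further edges in total. The multinomial coefficient $m!/\prod r!$ distributes the colors $3,\dots,m+2$ among them. The remaining product is $\prod_s(1+a_s(G)\alpha)$.\qed

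\subsection{Proof of Theorem \ref{thm:two}(c)}
Let $1/\alpha$ be a positive integer again. We have $f^\pi_{\mu,\kappa}=m!\,[y_1^ky_2^0]\langle M_{\rho_y}g_\mu,e_\pi\rangle_\alpha$.

In Eq.~\eqref{eq:exclusion}, set $y_2=0$ and replace $x'_j$ by $-x'_j$. Only the derivatives in $u$ survive, and the right-hand side becomes
$$\prod_{i,j}\Bigl(1+x_ix'_j-\alpha x_ix'_j\frac{\partial^2}{\partial U_i\,\partial U'_j}\Bigr)\prod_i(1-y_1U_i)^{-1/\alpha}\prod_j(1-U'_j)\Big|_0,$$
where $U_i$ and $U'_j$ are the first coordinates of $Z_i$ and $Z'_j$.

Let $D$ record the pairs $(i,j)$ where the second or third term is chosen, and $K$ those where the third is chosen. Each column contains at most one element of $K$, and the signs cancel. Row $i$ contributes $y_1^{K_i}\prod_{t<K_i}(1+t\alpha)$.\qed

\subsection{Proof of Theorem \ref{thm:three}}
Each $\se_\mu$ is a sum of products of minors, and $Y$ multiplies each such product by a monomial in $y$. By Proposition~\ref{prop:three}, it suffices to show that the scalar product of two products of minors is a polynomial in $\NN[\alpha]$. We may assume that they have the same degree.

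Write the first product as $d^hF$, where $F$ is a product of minors $z_i$ and $d_i$. Call the second product $G$. Then
$$(d^hF,G)=(d^h,F^*G).$$
By Lemmas~\ref{lem:adjoint} and~\ref{lem:cone}, $F^*G$ is an $\NN[\alpha]$-combination of products $d^cH$ of degree $3h$, where $H$ is again a product of minors $z_i$ and $d_i$. In particular $c\le h$.

We now move $d^c$ and $H$ to the other side. Lemma~\ref{lem:cayley} gives
$$(d^h,d^cH)=\prod_{t=h-c+1}^{h}t(t+\alpha)(t+2\alpha)\cdot(H^*d^{h-c},1).$$
The element $H^*d^{h-c}$ has degree zero, and it lies in $\NN[\alpha]$ by Lemma~\ref{lem:cone}. These computations produce the same polynomial for every $\alpha>1/2$, which proves the theorem.\qed

\begin{example}
We have $D_3d^2=2(2+\alpha)z_3d$ and $D_2(z_3d)=(1+\alpha)z_2z_3+d_1$. Applying $D_1$ gives $(d^2,d_1d_2d_3)=4(1+\alpha)(2+\alpha)$. Hence
$$f^{(2,2,2)}_{(3,3),(2,2,2)}=24(1+\alpha)(2+\alpha),$$
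which is the coefficient of $m_{(2,2,2)}$ in $J_{(3,3)}$.
\end{example}

\section{Connection to the Matching-Jack conjecture}\label{sec:MJ}

The kernel of $\nabla$ is the series
$$\tau^{(\alpha)}=\sum_\lambda\frac{J_\lambda(\bfp)J_\lambda(\bfq)J_\lambda(\bfr)}{j_\lambda}
=\sum_{\pi,\mu,\nu}\frac{d^\pi_{\mu,\nu}}{z_\pi\alpha^{\ell(\pi)}}\,p_\pi q_\mu m_\nu(\bfr).$$
Define its connected coefficients by
$$\alpha\log\tau^{(\alpha)}=\sum_{n\ge1}\frac1n\sum_{\pi,\mu,\nu\vdash n}h_{\pi,\mu,\nu}\,p_\pi q_\mu r_\nu.$$
Each $h_{\pi,\mu,\nu}$ is a polynomial in $b$ of degree at most $n+2-\ell(\pi)-\ell(\mu)-\ell(\nu)$, and is zero if this bound is negative \cite{DF17}. Its value at $b=0$ counts rooted connected orientable hypermaps of type $(\pi,\mu,\nu)$. Its value at $b=1$ counts them on all surfaces; see \cite{GJ}.

Goulden and Jackson expect the positivity of the Matching-Jack conjecture to persist for the logarithm. The corresponding strengthening of Conjecture~\ref{conj:d} is false.

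\begin{prop}\label{prop:obstruction}
The coefficient of $p_2^6\,q_4^3\,m_{(3,3,3,3)}(\bfr)$ in $\alpha\log\tau^{(\alpha)}$ is a positive multiple of $\alpha-1$. Consequently, no statistic on face-colored orientable hypermaps that is additive over connected components can give all the coefficients $d^\pi_{\mu,\nu}$.
\end{prop}

\begin{proof}
Hypermaps of type $(2^6,4^3,\nu)$ are quadrangulations with three faces and vertex degrees $\nu$. Only refinements $\nu$ of $(3,3,3,3)$ contribute, and the degree bound is $5-\ell(\nu)$. This leaves two cases.

For $\nu=(3,3,3,3)$, the Euler characteristic is $1$, so there is no orientable map. The antipodal quotient of the cube is a non-orientable one. Hence $h$ is a positive multiple of $b$.

For $\nu=(3,3,3,2,1)$, the constant $h$ counts planar quadrangulations, and we show that there are none. Such a map is bipartite, so it has no loops. Let $v$ be its leaf and $u$ the neighbor of $v$. The face at $v$ has boundary walk $v,u,x,u$.

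If $u$ has degree $2$, then $x$ is a second leaf. So $u$ has degree $3$, and its other two edges both go to $x$. Consider the face in the third corner at $u$. If $x$ has degree $2$, this face has degree $2$. If $x$ has degree $3$, its boundary follows the third edge at $x$ twice in succession, which again produces a second leaf. Both cases are impossible.

Finally, for an additive statistic, the exponential formula would express $\log\tau^{(\alpha)}$ as a sum over connected colored hypermaps weighted by powers of $\alpha$. The coefficient above would then have no negative term.
\end{proof}

\end{document}
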